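\documentclass[11pt]{amsart}
\usepackage{amssymb,bm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{ex}[thm]{Example}
\newtheorem{rk}[thm]{Remark}

\newcommand{\cat}[1]{\textbf{\textup{#1}}}
\newcommand{\GCat}{\cat{$\bm G$-Cat}}
\newcommand{\blank}{{\textup{--}}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Alg}{\operatorname{Alg}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ob}{\operatorname{Ob}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cO}{\mathcal O}
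\newcommand{\cP}{\mathcal P}

\begin{document}
\title{Unravelling genuine symmetric monoidal $G$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55P91; 55P48, 19D23}

\begin{abstract}
We give a short proof of Lenz's theorem [Doc.\ Math.\ 28 (2023), 1079--1161] that na\"ive and genuine symmetric monoidal $G$-categories have the same homotopy theory. We write down a homotopy inverse to the Guillou-May-Shimakawa construction, using an operadic version of Segal's unravelled category. The argument is elementary and applies to every $\Sigma$-free operad and every discrete group.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
\emph{Genuine permutative $G$-categories}, as defined by Guillou and May \cite{guillou-may} for a finite group $G$, serve as categorical input for equivariant infinite loop space theory. They are the algebras over the operad $E\Sigma_*^{EG}$ obtained by applying $\Fun(EG,\blank)$ to the categorical Barratt-Eccles operad $E\Sigma_*$. Such a structure is hard to specify by hand. The standard way to produce one, going back to Shimakawa \cite{shimakawa}, is to start from a \emph{na\"ive} permutative $G$-category, that is, an $E\Sigma_*$-algebra $D$ with a $G$-action, and to form $\Fun(EG,D)$.

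Lenz \cite{lenz} showed that this construction is an equivalence of homotopy theories. Here a map of genuine algebras counts as a weak equivalence if it induces weak homotopy equivalences on all fixed point categories, and a map of na\"ive algebras does so if it induces weak homotopy equivalences on all categorical homotopy fixed points. The purpose of this note is to prove this directly, in the following form:

\begin{introthm}[see Theorem~\ref{thm:main}]\label{introthm:main}
Let $G$ be a discrete group and let $\cO$ be a $\Sigma$-free operad in $G$-categories. Then the functor $\Fun(EG,\blank)$ from $\cO$-algebras to $\cO^{EG}$-algebras has an explicit inverse up to zig-zags of natural weak equivalences. In particular, it induces an equivalence of the associated quasi-categories.
\end{introthm}

The main theorem of \cite{lenz} (Theorem~A there, made precise as Theorem~7.4) is the last assertion in the case that $G$ is finite and each $\cO(n)$ is equivalent to the terminal category. We need neither hypothesis. We also deduce the versions for pseudoalgebras and for categories internal to spaces.

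The difficulty in Theorem~\ref{introthm:main} is that the $G$-categories $\Fun(EG,D)$ are special: their fixed points agree with their categorical homotopy fixed points. We call such $G$-categories \emph{strongly saturated}. A general genuine algebra does not have this property, so the essential step is:

\begin{introthm}[see Theorem~\ref{thm:unravelling}]\label{introthm:unravelling}
Every $\cO^{EG}$-algebra $C$ receives a natural $G$-weak equivalence $UC\to C$ from a strongly saturated $\cO^{EG}$-algebra.
\end{introthm}

\subsection*{Related work}
The idea of reducing the comparison to saturated objects is due to Lenz, and Theorem~\ref{introthm:unravelling} is a pointset level sharpening of \cite[Theorem~7.11]{lenz}. His proof, the only earlier one we know, constructs model structures on algebras over equivariant and $G$-global operads, changes operads by $\infty$-categorical monadicity arguments, and passes to $G$-parsummable categories. The saturated replacement is then imported from his comparison of parsummable categories with parsummable simplicial sets \cite[Section~5]{lenz-global}. None of this is used below. For the trivial operad, Theorem~\ref{introthm:main} is a statement about bare $G$-categories, for which see \cite[Section~4]{lenz-cat}. Kong, May, and Zou \cite{kmz} have recently commented on Lenz's theorem, pointing out that $D\to\Fun(EG,D)$ is always a weak equivalence in the na\"ive sense; we recall this in Corollary~\ref{cor:basic}.

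The notion of saturation comes from Schwede's work \cite{schwede}, and the idempotency of $\Fun(EG,\blank)$ appears in \cite[Proposition~4.7]{guillou-may} and \cite[Lemma~2.8]{merling}. Our Proposition~\ref{prop:free} extends an observation of Guillou, May, and Merling \cite{gmm} on quotients of indiscrete categories. Finally, the functor $U$ is modelled on Segal's unravelling of a category over the natural numbers \cite[\S3]{segal}, which it recovers for the trivial operad. Our contribution is to make unravelling compatible with operad actions and to recognize the result as a saturated replacement.

\subsection*{Strategy and outline}
Strong saturation only depends on the isomorphisms of a $G$-category, and free genuine algebras on $G$-sets are strongly saturated (Section~\ref{sec:reminder}). Given an algebra $C$, we therefore start with a free algebra on weighted copies of the objects of $C$, and we add the morphisms of $C$ only in the direction of strictly increasing weight. This creates no new isomorphisms. On the other hand, the resulting algebra maps to $C$ with filtered comma categories on all fixed points. This proves Theorem~\ref{introthm:unravelling} (Section~\ref{sec:unravelling}).

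In Section~\ref{sec:main} we deduce Theorem~\ref{introthm:main}: the homotopy inverse is $U$ followed by restriction along $\cO\to\cO^{EG}$. Up to this point, the only results we quote are Quillen's Theorem~A and the contractibility of filtered categories. Section~\ref{sec:variants} treats pseudoalgebras and internal categories.

\section{$G$-categories and their algebras}\label{sec:reminder}
\subsection{A reminder on weak equivalences}
Throughout, $G$ is a discrete group and $\GCat$ is the category of small categories with a strict left $G$-action. For a $G$-set $A$ we write $EA$ for the indiscrete $G$-category with object set $A$, and we let $G$ act on itself by left multiplication. For $C\in\GCat$ we abbreviate $C^{EA}=\Fun(EA,C)$, with the conjugation action. We identify $(C^{EB})^{EA}$ with $C^{E(A\times B)}$ by viewing $f$ as $(a,b)\mapsto f(a)(b)$.

\begin{defi}
A map $f$ in $\GCat$ is called
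\begin{enumerate}
\item a \emph{$G$-equivalence} if it has an equivariant inverse up to equivariant natural isomorphisms;
\item a \emph{$G$-weak equivalence} if $f^H$ is a weak homotopy equivalence (on nerves) for every subgroup $H\subset G$;
\item a \emph{$G$-`h'fp weak equivalence} if $\Fun(EH,f)^H$ is a weak homotopy equivalence for every subgroup $H\subset G$.
\end{enumerate}
\end{defi}

The last two classes satisfy $2$-out-of-$3$ and contain the first. A functor between categories with weak equivalences is \emph{homotopical} if it preserves weak equivalences. A homotopical functor $S$ is a \emph{homotopy equivalence} if there is a homotopical functor $R$ such that $RS$ and $SR$ are connected to the identities by zig-zags of natural weak equivalences. Natural weak equivalences become natural equivalences after localizing, so a homotopy equivalence induces an equivalence of the associated quasi-categories.

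\begin{lemma}\label{lemma:restriction}
Let $u\colon A\to B$ be a map of $G$-sets, and assume that there exists some $G$-map $B\to A$. Then $u^*\colon C^{EB}\to C^{EA}$ is a $G$-equivalence for every $C\in\GCat$.
\end{lemma}
\begin{proof}
Any two parallel equivariant functors into an indiscrete $G$-category are related by a unique, and hence equivariant, natural isomorphism. Thus $Eu$ is a $G$-equivalence, and the $2$-functor $\Fun(\blank,C)$ preserves these.
\end{proof}

\begin{defi}
We write $\eta_C\colon C\to C^{EG}$ for the inclusion of the constant functors, and we call $C$ \emph{strongly saturated} if $\eta_C^H$ is an equivalence of categories for every $H\subset G$.
\end{defi}

As $EG\to *$ is an equivalence of underlying categories, $\eta_C$ is fully faithful, and hence so is each $\eta_C^H$. Strong saturation therefore just says that for every $H$, each object of $(C^{EG})^H$ is isomorphic in that category to a constant functor.

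\begin{cor}\label{cor:basic}
\begin{enumerate}
\item A map $f$ is a $G$-`h'fp weak equivalence if and only if $f^{EG}$ is a $G$-weak equivalence.\label{item:creates}
\item For every $G$-category $D$, the $G$-category $D^{EG}$ is strongly saturated and $\eta_D$ is a $G$-`h'fp weak equivalence.\label{item:idempotent}
\item A $G$-weak equivalence between strongly saturated $G$-categories is a $G$-`h'fp weak equivalence.\label{item:between}
\end{enumerate}
\end{cor}
\begin{proof}
For (\ref{item:creates}), apply Lemma~\ref{lemma:restriction} to the group $H$ and the inclusion $H\to G$; an $H$-map in the other direction exists because $G$ is a free $H$-set. For (\ref{item:idempotent}), the maps $(\eta_D)^{EG}$ and $\eta_{D^{EG}}$ are the restrictions along $\pr_1,\pr_2\colon G\times G\to G$. They are $G$-equivalences by the lemma, since the diagonal is a $G$-map in the other direction. Finally, (\ref{item:between}) follows from (\ref{item:creates}), naturality of $\eta$, and $2$-out-of-$3$.
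\end{proof}

\subsection{The Guillou-May-Shimakawa construction}
We consider operads $\cO$ in $\GCat$ with respect to the Cartesian product, and we write $\Alg_{\cO}(\GCat)$ for the category of strict algebras and strict maps. Weak equivalences and strong saturation of algebras refer to the underlying $G$-categories. The operad $\cO$ is \emph{$\Sigma$-free} if $\Sigma_n$ acts freely on $\cO(n)$ for all $n\ge0$.

\begin{constr}\label{constr:gms}
For every $G$-set $A$ the functor $(\blank)^{EA}$ preserves products. It therefore sends an operad $\cO$ to an operad $\cO^{EA}$ and an $\cO$-algebra $D$ to an $\cO^{EA}$-algebra $D^{EA}$. The case $A=G$ is the \emph{Guillou-May-Shimakawa construction}.

This is natural in $A$. Namely, a $G$-map $u\colon A\to B$ induces a map of operads $u^*\colon\cO^{EB}\to\cO^{EA}$, and $u^*\colon D^{EB}\to D^{EA}$ is a map of $\cO^{EB}$-algebras if we restrict the action on the target along this operad map.
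\end{constr}

The free $\cO$-algebra on a $G$-set $X$, viewed as a discrete $G$-category, is
\[
\cat P_{\cO}X=\coprod_{n\ge0}\cO(n)\times_{\Sigma_n}X^n.
\]
The following proposition is the only place where $\Sigma$-freeness enters.

\begin{prop}\label{prop:free}
Let $\cO$ be $\Sigma$-free and let $X$ be a $G$-set. Then there is an isomorphism of $G$-categories $\cat P_{\cO^{EG}}X\cong(\cat P_{\cO}X)^{EG}$. In particular, $\cat P_{\cO^{EG}}X$ is strongly saturated.
\end{prop}
\begin{proof}
The functor $(\blank)^{EG}$ preserves products. As $EG$ is connected, it also preserves coproducts, and $X^{EG}\cong X$. It thus suffices to show that the canonical $G$-functor
\begin{equation}\label{eq:quotient}
Z^{EG}/\Sigma_n\to(Z/\Sigma_n)^{EG}
\end{equation}
is an isomorphism, where $Z=\cO(n)\times X^n$. Since $\Sigma_n$ acts freely, the objects and morphisms of $Z/\Sigma_n$ are the orbits of objects and morphisms of $Z$, and likewise for $Z^{EG}/\Sigma_n$. In particular, a morphism of $Z/\Sigma_n$ has a unique lift to $Z$ starting at any given lift of its source.

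Let $I$ be a category with an initial object $i_0$, let $f\colon I\to Z/\Sigma_n$ be a functor, and let $z$ lift $f(i_0)$. Then $f$ has a unique lift $\tilde f\colon I\to Z$ with $\tilde f(i_0)=z$. Indeed, $\tilde f(i)$ must be the target of the lift of $f(i_0\to i)$ starting at $z$, and $\tilde f(i\to j)$ must be the lift of $f(i\to j)$ starting at $\tilde f(i)$. By uniqueness of lifts, the latter ends at $\tilde f(j)$, and these assignments are functorial. The lifts of $f$ therefore form exactly one $\Sigma_n$-orbit. Taking $I=EG$ and $I=EG\times[1]$ shows that \eqref{eq:quotient} is bijective on objects and on morphisms.

The last statement now follows from Corollary~\ref{cor:basic}(\ref{item:idempotent}).
\end{proof}

\section{Unravelling}\label{sec:unravelling}
From now on we fix a $\Sigma$-free operad $\cO$ in $\GCat$ and we write $\cP=\cO^{EG}$. The goal of this section is:

\begin{thm}\label{thm:unravelling}
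There are an endofunctor $U$ of $\Alg_{\cP}(\GCat)$ and a natural transformation $\epsilon\colon U\Rightarrow\id$ such that for every $\cP$-algebra $C$, the algebra $UC$ is strongly saturated and $\epsilon\colon UC\to C$ is a $G$-weak equivalence.
\end{thm}

\subsection{The unravelled algebra}
We regard $\mathbb N=\{0,1,\dots\}$ as a discrete category with trivial $G$-action. It is a $\cP$-algebra in which every operation acts by addition.

\begin{constr}\label{constr:U}
Let $C$ be a $\cP$-algebra and set $F=\cat P_{\cP}(\Ob(C)\times\mathbb N)$. The two projections extend to maps of $\cP$-algebras
\[
\pi\colon F\to C\qquad\text{and}\qquad w\colon F\to\mathbb N.
\]
We call $w(a)$ the \emph{weight} of an object $a$. Morphisms of $F$ preserve weights because $\mathbb N$ is discrete. We let $UC$ have the same objects as $F$, and we set
\[
\Hom_{UC}(a,b)=\begin{cases}
\Hom_F(a,b)&\text{if $w(a)=w(b)$,}\\
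\Hom_C(\pi a,\pi b)&\text{if $w(a)<w(b)$,}\\
\varnothing&\text{if $w(a)>w(b)$.}
\end{cases}
\]
Morphisms of the first kind are called \emph{level}, and those of the second kind \emph{rising}. We define $\epsilon\colon UC\to C$ to be $\pi$ on objects and level morphisms, and to be the identity on the sets of rising morphisms.

On objects and level morphisms, all structure (identities, composition, the $G$-action, and the $\cP$-action) is that of $F$. As soon as a rising morphism is involved, we apply $\epsilon$, compute in $C$, and regard the result as a rising morphism. Explicitly:
\begin{enumerate}
\item If $f\colon a\to b$ or $f'\colon b\to c$ is rising, then $f'f\colon a\to c$ is the rising morphism $\epsilon(f')\epsilon(f)$.
\item If $f\colon a\to b$ is rising and $g\in G$, then $g.f\colon g.a\to g.b$ is the rising morphism $g.\epsilon(f)$.
\item If $\alpha\colon p\to q$ is a morphism in $\cP(n)$ and at least one of the morphisms $f_i\colon a_i\to b_i$ ($1\le i\le n$) is rising, then
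\[
\alpha_*(f_1,\dots,f_n)\colon p_*(a_1,\dots,a_n)\to q_*(b_1,\dots,b_n)
\]
is the rising morphism $\alpha_*(\epsilon f_1,\dots,\epsilon f_n)$.
\end{enumerate}
The last rule makes sense because $\pi$ is a map of algebras and because the source has weight $\sum w(a_i)$, which is strictly less than the weight $\sum w(b_i)$ of the target.
\end{constr}

\begin{lemma}\label{lemma:well-defined}
$UC$ is a $\cP$-algebra in $\GCat$ and $\epsilon$ is a map of $\cP$-algebras. Both are natural in $C$.
\end{lemma}
\begin{proof}
The map $\epsilon$ commutes with all of the above structure: on objects and level morphisms because $\pi$ does, and in the remaining cases by definition.

The axioms for a $G$-category with a $\cP$-action hold on objects because they hold in $F$. On morphisms, each axiom equates two expressions formed from the same morphisms of $UC$. If these are all level, then it is an axiom of $F$. Otherwise both sides are rising. They have the same source and target, and they have the same image under $\epsilon$ because the axiom holds in $C$. Hence they agree.

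Finally, a map of algebras $C\to C'$ induces a map $F\to F'$ compatible with $\pi$ and $w$. Using the latter on objects and level morphisms, and the former on rising morphisms, makes $U$ a functor and $\epsilon$ natural.
\end{proof}

\begin{ex}
Let $G=1$ and $\cP=E\Sigma_*$, so that $C$ is a permutative category. An object of $UC$ is a word $(c_1,k_1)\cdots(c_n,k_n)$, of weight $\sum k_i$. The morphisms to a word of the same weight are the permutations turning the one word into the other. The morphisms to a word $(d_1,l_1)\cdots(d_m,l_m)$ of larger weight are all maps $c_1\otimes\cdots\otimes c_n\to d_1\otimes\cdots\otimes d_m$ in $C$.
\end{ex}

\subsection{Fixed points and saturation}
We use two facts from \cite[\S1]{quillen}. First, by Quillen's Theorem~A, a functor $f\colon A\to B$ of small categories is a weak homotopy equivalence if the comma category $f\downarrow b$ is weakly contractible for every $b\in B$. Second, every small filtered category is weakly contractible (Corollary~2 to Proposition~3 there).

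\begin{proof}[Proof of Theorem~\ref{thm:unravelling}]
We take $U$ and $\epsilon$ from Construction~\ref{constr:U}. To see that $\epsilon$ is a $G$-weak equivalence, it suffices to show that $\epsilon^H\downarrow c$ is filtered for every $H\subset G$ and every object $c\in C^H$.

An object of $\epsilon^H\downarrow c$ is a pair $(a,f)$ consisting of an $H$-fixed object $a$ of $F$ and a morphism $f\colon\pi(a)\to c$ in $C^H$. For every $k\in\mathbb N$, the generator $(c,k)$ of $F$ is $H$-fixed, has weight $k$, and is sent to $c$ by $\pi$. This gives an object $t_k=((c,k),\id_c)$. If $k>w(a)$, then there is exactly one morphism $(a,f)\to t_k$, namely $f$ itself viewed as a rising morphism. Thus $\epsilon^H\downarrow c$ is non-empty, any two of its objects map to $t_k$ for large $k$, and any two parallel morphisms are coequalized by the map to $t_k$ for large $k$. So it is filtered.

It remains to show that $UC$ is strongly saturated. No morphism of $UC$ decreases weights, so every isomorphism is level. As $EG$ is a groupoid, every functor $EG\to UC$ therefore factors through the $G$-subcategory $F\subset UC$. By Proposition~\ref{prop:free}, an $H$-fixed such functor is isomorphic to a constant one in $(F^{EG})^H$, and hence also in $((UC)^{EG})^H$.
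\end{proof}

\section{Genuine vs.\ na\"ive algebras}\label{sec:main}
We write $\rho\colon\Alg_{\cP}(\GCat)\to\Alg_{\cO}(\GCat)$ for the restriction along the operad map $\eta\colon\cO\to\cO^{EG}=\cP$. It does not change underlying $G$-categories.

\begin{thm}\label{thm:main}
For every discrete group $G$ and every $\Sigma$-free operad $\cO$ in $\GCat$, the functor
\[
\Fun(EG,\blank)\colon\Alg_{\cO}(\GCat)_{\textup{$G$-`h'fp w.e.}}\to\Alg_{\cO^{EG}}(\GCat)_{\textup{$G$-w.e.}}
\]
is a homotopy equivalence with homotopy inverse $R=\rho U$. In particular, it induces an equivalence of associated quasi-categories.
\end{thm}

For a $\cP$-algebra $C$, the $G$-functor $\eta_C\colon C\to(\rho C)^{EG}$ need not be a map of $\cP$-algebras. We correct this by adding one object to $EG$.

\begin{lemma}\label{lemma:zigzag}
For $C\in\Alg_{\cP}(\GCat)$ there is a natural zig-zag of $\cP$-algebras
\[
C\xleftarrow{\;e\;}TC\xrightarrow{\;r\;}(\rho C)^{EG}
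\]
in which $e$ is a $G$-equivalence. If $C$ is strongly saturated, then $r$ is a $G$-weak equivalence.
\end{lemma}
\begin{proof}
Let $G_+=G\amalg\{+\}$, with $+$ a fixed point, and define a $G$-map
\[
m\colon G_+\times G\to G,\qquad m(+,y)=y,\qquad m(x,y)=x\quad(x,y\in G).
\]
Let $TC$ be the $\cP^{EG_+}$-algebra $C^{EG_+}$, restricted along the operad map
\[
m^*\colon\cP=\cO^{EG}\to\cO^{E(G_+\times G)}=\cP^{EG_+}.
\]
Let $e$ and $r$ be the restrictions along $\{+\}\hookrightarrow G_+$ and $G\hookrightarrow G_+$.

We check that these are maps of $\cP$-algebras, using the naturality from Construction~\ref{constr:gms}. On $\{+\}\times G$ the map $m$ is the identity of $G$. Hence the composite $\cP\to\cP^{EG_+}\to\cP$ is the identity, and $e$ is an algebra map to $C$. On $G\times G$ the map $m$ is $\pr_1$. Hence the composite $\cP\to\cP^{EG_+}\to\cP^{EG}$ is $\eta^{EG}\colon\cO^{EG}\to\cP^{EG}$. Restricting the $\cP^{EG}$-algebra $C^{EG}$ along this map gives exactly $(\rho C)^{EG}$, so $r$ is an algebra map as well.

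By Lemma~\ref{lemma:restriction}, both $e$ and the restriction $s\colon C\to C^{EG_+}$ along $G_+\to\{+\}$ are $G$-equivalences. Since $rs=\eta_C$ as $G$-functors, the last claim follows by $2$-out-of-$3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The functor $(\blank)^{EG}$ preserves and reflects weak equivalences by Corollary~\ref{cor:basic}(\ref{item:creates}). For a $\cP$-algebra $C$, Theorem~\ref{thm:unravelling} and Lemma~\ref{lemma:zigzag} give natural $G$-weak equivalences of $\cP$-algebras
\begin{equation}\label{eq:genuine}
C\xleftarrow{\;\epsilon\;}UC\xleftarrow{\;e\;}TUC\xrightarrow{\;r\;}(\rho UC)^{EG}=(RC)^{EG}.
\end{equation}
In particular, if $f$ is a $G$-weak equivalence of $\cP$-algebras, then so is $(Rf)^{EG}$ by $2$-out-of-$3$. Thus $R$ is homotopical.

For an $\cO$-algebra $D$ we have natural maps of $\cO$-algebras
\begin{equation}\label{eq:naive}
D\xrightarrow{\;\eta\;}\rho(D^{EG})\xleftarrow{\;\rho\epsilon\;}\rho U(D^{EG})=R(D^{EG}).
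\end{equation}
The first one is a $G$-`h'fp weak equivalence by Corollary~\ref{cor:basic}(\ref{item:idempotent}). The second one is a $G$-weak equivalence between strongly saturated $G$-categories, by Theorem~\ref{thm:unravelling} and Corollary~\ref{cor:basic}(\ref{item:idempotent}). It is therefore a $G$-`h'fp weak equivalence by Corollary~\ref{cor:basic}(\ref{item:between}). This completes the proof.
\end{proof}

\begin{rk}
The map $\epsilon$ is never an equivalence of categories when $C$ is non-empty, since it sends the rising morphism $\id_c\colon(c,0)\to(c,1)$ to an identity. Some such failure is unavoidable: for $G\ne1$ there are genuine permutative $G$-categories that are not $G$-equivalent to any $\Fun(EG,D)$, see \cite[Remark~7.13]{lenz}.
\end{rk}

\section{Pseudoalgebras and internal categories}\label{sec:variants}
In this section $G$ is finite. We transport Theorem~\ref{thm:main} to the other settings considered in \cite{lenz}, by the same standard reductions as there. They rest on the following observation.

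\begin{lemma}\label{lemma:adjoint}
Let $L\dashv J$ be an adjunction of categories with weak equivalences satisfying $2$-out-of-$3$. If $J$ preserves and reflects weak equivalences and the unit is a weak equivalence, then $J$ is a homotopy equivalence.
\end{lemma}
\begin{proof}
Naturality of the unit shows that $JL$, and hence $L$, is homotopical. The counit is a weak equivalence by the triangle identity.
\end{proof}

\subsection{Symmetric monoidal $G$-categories}
Following \cite{gmmo}, \emph{na\"ive} and \emph{genuine symmetric monoidal $G$-categories} are the pseudoalgebras over $E\Sigma_*$ and $E\Sigma_*^{EG}$, respectively, with pseudomorphisms as maps. Being a product-preserving $2$-functor, $\Fun(EG,\blank)$ sends the former to the latter.

\begin{cor}
$\Fun(EG,\blank)$ induces an equivalence from the quasi-category of na\"ive symmetric monoidal $G$-categories, localized at the $G$-`h'fp weak equivalences, to that of genuine ones, localized at the $G$-weak equivalences.
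\end{cor}
\begin{proof}
By \cite[Theorem~0.2]{gmmo}, for either operad the inclusion $J$ of strict algebras and strict maps into pseudoalgebras has a left adjoint whose unit is an equivalence of pseudoalgebras, and in particular a $G$-equivalence. By Lemma~\ref{lemma:adjoint}, $J$ is a homotopy equivalence for both notions of weak equivalence. As it commutes with $\Fun(EG,\blank)$, Theorem~\ref{thm:main} gives the claim.
\end{proof}

\subsection{Simplicial and topological categories}
Let $\GCat_{\cat{SSet}}$ and $\GCat_{\cat{Top}}$ denote the categories of $G$-categories internal to simplicial sets and to compactly generated weak Hausdorff spaces. The former are just the simplicial objects in $\GCat$. A map of these is a \emph{$G$-weak equivalence} if the diagonal of its bisimplicial nerve is a weak homotopy equivalence on all fixed points. A map $f$ in $\GCat_{\cat{Top}}$ is a \emph{$G$-weak equivalence} if $\Sing f$ is one; this amounts to asking that the derived realization of its nerve be a $G$-weak equivalence. In both cases $f$ is a \emph{$G$-`h'fp weak equivalence} if $\Fun(EG,f)$ is a $G$-weak equivalence.

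\begin{cor}\label{cor:internal}
Let $\cO$ be a $\Sigma$-free operad in $\GCat$ and let $\mathcal V$ be $\cat{SSet}$ or $\cat{Top}$. Then
\[
\Fun(EG,\blank)\colon\Alg_{\cO}(\GCat_{\mathcal V})_{\textup{$G$-`h'fp w.e.}}\to\Alg_{\cO^{EG}}(\GCat_{\mathcal V})_{\textup{$G$-w.e.}}
\]
induces an equivalence of associated quasi-categories.
\end{cor}
\begin{proof}
Recall that a map of bisimplicial sets which is a levelwise weak equivalence, in either direction, induces a weak equivalence on diagonals \cite[Theorem~B.2]{bf}.

For $\mathcal V=\cat{SSet}$, algebras are simplicial objects in ordinary algebras, and $\Fun(EG,\blank)$ is computed levelwise. Applying \eqref{eq:genuine} and \eqref{eq:naive} levelwise thus gives natural zig-zags of $G$-weak equivalences and of $G$-`h'fp weak equivalences, respectively. As before, the first of them shows that the levelwise extension of $R$ is homotopical, so it is a homotopy inverse.

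For $\mathcal V=\cat{Top}$, we use that geometric realization preserves finite limits \cite[III.3]{gz}, as does $\Sing$. The adjunction $|\blank|\dashv\Sing$ therefore lifts to internal $G$-categories and to algebras, and both functors commute with fixed points. They also commute with $\Fun(EG,\blank)$, because the objects and morphisms of $\Fun(EG,C)$ are finite limits formed from $\Ob(C)$ and $\Mor(C)$. In particular, $\Sing$ preserves and reflects both kinds of weak equivalences.

In each degree of the nerve, the unit $C\to\Sing|C|$ is the unit of a $G$-simplicial set, so it is a $G$-weak equivalence. Applying this to $\Fun(EG,C)$ shows that it is a $G$-`h'fp weak equivalence too. By Lemma~\ref{lemma:adjoint}, $\Sing$ is a homotopy equivalence on both sides, and the claim follows from the simplicial case.
\end{proof}

For $E_\infty$-operads, \cite[Theorem~8.17]{lenz} shows in addition that ordinary and internal algebras have equivalent homotopy theories. This is a separate statement, which we neither use nor reprove.

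\end{document}
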